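\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent {\bf Proof. \hspace{2mm}}}
\newcommand{\ef}{\hfill $\Box$ \vskip 3mm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\vC}{{\mathcal C}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vF}{{\mathcal F}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\vH}{{\mathcal H}}
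\newcommand{\vN}{{\mathcal N}}
\newcommand{\vO}{{\mathcal O}}
\newcommand{\vR}{{\mathcal R}}
\newcommand{\vS}{{\mathcal S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bands of the hypoelliptic Laplacian]{Bands and reality of the spectrum \\
of the hypoelliptic Laplacian at large friction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Bismut's hypoelliptic Laplacian on a closed Riemannian manifold of dimension $n$, in every
degree and with any smooth potential, as the friction $\gamma$ tends to infinity. For each $E>0$ we
locate all the eigenvalues in the half-plane $\Re z\le E\gamma$, whose number is of order $\gamma^n$.
They form finitely many overlapping bands. Up to $O(\gamma^{-1})$, the $k$-th band is
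$\gamma k+\gamma^{-1}\sigma(L_k)$, where $L_k$ is an operator of Laplace type which, in the scalar
case, is a Sampson Laplacian on symmetric $k$-tensors. The imaginary parts of these eigenvalues are
$O(\gamma^{-\infty})$, and they all vanish unless $\gamma$ belongs to a set of finite measure.
We show that this exceptional set can be unbounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect1}

Let $M$ be a closed Riemannian manifold of dimension $n$ and $V\in C^\infty(M;\bR)$. Consider a particle on
$M$ subject to the force $-\na V$, to a friction $\gamma>0$ and to thermal noise. Its density in phase space,
divided by the square root of the Gibbs density, solves $\p_tu+(\gamma N+X)u=0$ on $TM$, where
\be\label{NX}
N=-\Delta_v+\f14|v|^2-\f n2,\qquad X=\sum_{l=1}^n v_l\na_l-\na V\cdot\p_v .
\ee
Here $v=\sum_lv_le_l$ in a local orthonormal frame and $\na_l$ is the horizontal derivative in the direction $e_l$.
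Bismut \cite{b1} extended this operator to differential forms, as a deformation of the Hodge Laplacian.
To treat all degrees at once, we work with the operator
\be\label{operator}
P(\gamma)=\gamma\vN+X+\gamma^{-1}\vR,\qquad \vN=N+N_\vE,\qquad\mbox{on }\ \vH=L^2(TM;\vE).
\ee
In this formula, $\vE$ is a Hermitian bundle on $M$ with a unitary connection, pulled back to $TM$, and $N_\vE$ is a parallel
self-adjoint endomorphism of $\vE$ with $0\in\sigma(N_\vE)\subset\bN$. The endomorphism $\vR(x,v)$ of $\vE_x$ is smooth in $x$
and polynomial of degree at most two in $v$. We assume that
\be\label{J}
J\vR\ \mbox{ is symmetric},\qquad\mbox{where }\ J=(-1)^\vN .
\ee
The \emph{scalar case} is $\vE=\bC$, $N_\vE=0$, $\vR=0$. After a rescaling of $v$ and $V$, the hypoelliptic Laplacian with
parameter $b$ is a constant multiple of $\gamma P(\gamma)$, with $\gamma$ proportional to $b^{-1}$,
$\vE=\Lambda T^*M\otimes\Lambda TM\otimes\bC$ and $N_\vE$ the vertical degree. This is the content of Bismut's Weitzenb\"ock formula and of the
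self-adjointness of his operator for an indefinite Hermitian form \cite[Chapter 2]{bl}.

The operator $P(\gamma)$ is neither elliptic nor self-adjoint, but its spectrum is discrete. In the scalar case on a flat torus with $V=0$,
it consists of the real numbers
\be\label{flat}
\gamma k+\gamma^{-1}\eta,\qquad k\in\bN,\quad \eta\in\sigma(-\Delta).
\ee
We call \emph{band} the family obtained by fixing $k$. On a general manifold, the known results as $\gamma\to\infty$ concern
the bottom of the band $k=0$. Bismut and Lebeau \cite{bl} proved that the resolvent of $\gamma P(\gamma)$ converges to that of the Hodge--Witten Laplacian,
and that the eigenvalues of $\gamma P(\gamma)$ in a fixed bounded set become real. Nier, Sang and White \cite{nsw} made the comparison quantitative and
allowed the temperature to be small. Analogous convergence results for kinetic Brownian motion are proved in \cite{kww,rt}.
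The upper bands appear in the formal expansions of Titulaer \cite{ti}. On $\bR^n$, with an analytic decaying force, Wang \cite{wa} described the eigenvalues and
resonances at bounded distance from each point $\gamma k$, after an analytic dilation which separates the bands.

This leaves two questions. What replaces \eqref{flat} on a closed curved manifold? How far does the reality of the spectrum extend?
We are not aware of an earlier answer beyond the lowest band. In this paper we answer both in every half-plane $\Re z\le E\gamma$.

Let $F_k$ be the bundle on $M$ whose fibre is $\ker(\vN-k)$, let $\mu_k$ be its rank and let $\Pi_k$ be the
orthogonal projection of $\vH$ onto $L^2(M;F_k)$. We call $k$ the \emph{level}. One has $X=D-D^*$, where $D$ raises the level by one; see \eqref{D}. Set
\be\label{Lk}
L_k=\Pi_k(D^*D-DD^*+\vR)\Pi_k\qquad\mbox{on }L^2(M;F_k).
\ee
This is a self-adjoint operator of Laplace type (Lemma \ref{lem-Lk}). We denote its eigenvalues by $\eta_{k,1}\le\eta_{k,2}\le\cdots$.
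In the scalar case, $F_k$ is the bundle of symmetric $k$-tensors and $L_0$ is the Witten Laplacian. If moreover $V=0$, then $L_k$ is the
Laplacian of Sampson \cite{sa}, and $L_1=\na^*\na-\mathrm{Ric}$. On $\bR^n$, the $L_k$ are the operators found in \cite{wa}.

Throughout, $s=2$ if $\vR=0$ and $s=1$ otherwise. Eigenvalues are repeated according to their algebraic multiplicity.

\begin{theorem}\label{th-bands}
Let $E>0$. There are $\gamma_0$ and $C$ with the following property. For $\gamma\ge\gamma_0$, there exist $E_\gamma\in[E+1,E+2]$ and integers
$m_k(\gamma)\ge0$, $0\le k\le E+2$, such that the eigenvalues of $P(\gamma)$ in $\{\Re z<E_\gamma\gamma\}$ can be labelled
$z_{k,j}$, $1\le j\le m_k(\gamma)$, with
\be\label{bands}
\big|z_{k,j}-\gamma k-\gamma^{-1}\eta_{k,j}\big|\le C\gamma^{-1-s}\w{\eta_{k,j}}^{s/2}.
\ee
Every pair $(k,j)$ with $k\le E+2$ and $k+\gamma^{-2}\eta_{k,j}\le E$ occurs as a label.
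\end{theorem}

The right-hand side of \eqref{bands} is $O(\gamma^{-1})$ for all labels, and $O(\gamma^{-1-s})$ at the bottom of each band.

\begin{cor}[Weyl law]\label{cor-weyl}
Let $\omega_n$ be the volume of the unit ball of $\bR^n$. The number of eigenvalues of $P(\gamma)$ with $\Re z\le E\gamma$ is
\[
\f{\omega_n{\rm Vol}(M)}{(2\pi)^n}\,\gamma^n\sum_{0\le k\le E}\mu_k\,(E-k)^{n/2}+O(\gamma^{n-1}).
\]
\end{cor}

\begin{theorem}\label{th-real}
Let $E>0$. There are $\gamma_0$ and $C$ such that the following holds for $\gamma\ge\gamma_0$.

\textup{(a)} For every $m\in\bN$, the eigenvalues of $P(\gamma)$ with $\Re z\le E\gamma$ satisfy $|\Im z|\le C_m\gamma^{-m}$.

\textup{(b)} The eigenvalues with $\Re z\le\gamma+\gamma^{-1}\eta_{1,1}-C\gamma^{-1-s}$ are real and semisimple.

\textup{(c)} There is a set $\vG_E\subset[\gamma_0,\infty[$, whose Lebesgue measure satisfies
\[
\big|\vG_E\cap[\Gamma,\infty[\big|=O(\Gamma^{-\infty}),\qquad\Gamma\to\infty,
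\]
such that for $\gamma\notin\vG_E$ all the eigenvalues with $\Re z\le E\gamma$ are real and semisimple. Their eigenspaces are then spanned by
eigenfunctions $u_i$ satisfying
\[
C^{-1}\sum_i|c_i|^2\le\Big\|\sum_ic_iu_i\Big\|^2\le C\sum_i|c_i|^2,\qquad c_i\in\bC .
\]
\end{theorem}

The next result shows that the threshold in (b) is sharp, and that the exceptional set in (c) cannot be dispensed with.

\begin{theorem}\label{th-nonreal}
Consider the scalar case on $M=\bR/2\pi\bZ$. For $V$ in a residual subset of the space of smooth even potentials, there is a sequence $\gamma_i\to\infty$ such that
$P(\gamma_i)$ has a non-real eigenvalue $z_i$ with
\[
\big|z_i-\gamma_i-\gamma_i^{-1}\eta_{1,1}\big|<\gamma_i^{-2}.
\]
\end{theorem}

Taking products with any closed manifold gives non-real eigenvalues, at arbitrarily large friction, in every dimension.
We do not prove the genericity statement on an arbitrary $M$. Our constants depend on $E$, and nothing is claimed about the limit $|z|\to\infty$ at fixed $\gamma$.

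\medskip

The main difficulty is that the bands overlap. Near the point $\gamma k$, each lower band contributes eigenfunctions of frequency of order $\gamma$. For them
$X$ is as large as $\gamma\vN$, so that they are not concentrated on a single level. We therefore treat $h=\gamma^{-1}$ as a semiclassical parameter.
The principal symbol of $hP(\gamma)$ is a non-self-adjoint operator in $v$, with eigenvalues $k+|\xi|^2$ which never cross. We decouple these branches to all orders in $h$ by
the method of adiabatic perturbation theory \cite{lf,ns,pst}. Since the intertwining operators are not isometric, we normalize them for the form $\w{\cdot,J\cdot}$, which has
the sign $(-1)^k$ on the $k$-th branch. The effective operators are then self-adjoint. A stability estimate, valid at all frequencies, shows that they account for all the eigenvalues.
Finally, a cluster of eigenvalues on which the form is definite is real. This is Krein's argument \cite{glr}, which was applied to low-lying eigenvalues of kinetic operators in \cite{bl,hhs}.
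Non-real eigenvalues can thus arise only from a near collision between an even band and an odd band, and such collisions are transversal in $\gamma$.

Section \ref{sect2} introduces the levels and diagonalizes the principal symbol. The effective operators are constructed in Section \ref{sect3}. Section \ref{sect4} contains the
stability estimate and the proofs of Theorem \ref{th-bands} and Corollary \ref{cor-weyl}. Theorems \ref{th-real} and \ref{th-nonreal} are proved in Section \ref{sect5}.

\medskip
\noindent{\bf Notation and conventions.} We put
\[
h=\gamma^{-1},\qquad \bP=hP(\gamma)=\vN+hX+h^2\vR .
\]
The space $\vS$ consists of the smooth sections on $TM$ which decrease rapidly in $v$ with all their derivatives, and $\vS_x$ is the Schwartz space of $T_xM$ with values in $\vE_x$.
We identify $TM$ with $T^*M$, and write $\Pi_{\le K}=\sum_{k\le K}\Pi_k$ and $\w{\eta}=(1+\eta^2)^{1/2}$. Scalar products are antilinear on the left.
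Unless otherwise stated, estimates on operators refer to the $L^2$ operator norm and hold for $h$ small.

\section{The levels and the fibre operators}\label{sect2}

\subsection{A class of Sampson Laplacians}

Let $a_l=\p_{v_l}+\f12v_l$, so that $a_l^*=-\p_{v_l}+\f12v_l$, $[a_l,a_m^*]=\delta_{lm}$ and $N=\sum_la_l^*a_l$.
The horizontal derivative preserves the levels and induces a unitary connection $\na$ on each $F_k$. With $V_l=e_lV$, \eqref{NX} becomes
\be\label{D}
X=D-D^*,\qquad D=\sum_la_l^*\Big(\na_l+\f12V_l\Big),\qquad D^*=\sum_la_l\Big(-\na_l+\f12V_l\Big).
\ee
In particular $X$ is skew-symmetric and anticommutes with $J$. By \eqref{J}, $J\bP$ is symmetric on $\vS$.

\begin{lemma}\label{lem-Lk}
Let $\mathsf K$ be the curvature of $F_k$. Then
\[
L_k=\na^*\na+\f14|\na V|^2-\f12\Delta V-\sum_{l,m}a_m^*a_l\big(({\rm Hess}\,V)_{lm}+\mathsf K(e_l,e_m)\big)+\Pi_k\vR\Pi_k ,
\]
and $L_k$ is self-adjoint on $H^2(M;F_k)$.
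\end{lemma}
\pf We compute at the centre of a synchronous frame. Put $X_l^\pm=\pm\na_l+\f12V_l$. Since $a_la_m^*=a_m^*a_l+\delta_{lm}$,
\[
D^*D-DD^*=\sum_lX_l^-X_l^++\sum_{l,m}a_m^*a_l[X_l^-,X_m^+],
\]
and $[X_l^-,X_m^+]=-\mathsf K(e_l,e_m)-({\rm Hess}\,V)_{lm}$. This gives the formula. As $J$ is a scalar on $F_k$, the endomorphism $\Pi_k\vR\Pi_k$ is symmetric by \eqref{J}.
Hence $L_k$ is symmetric and elliptic. \ef

Since $\vR=O(\w{v}^2)$, one has for $h$ small
\be\label{energy}
\Re\w{u,\bP u}\ge\f12\w{u,\vN u}-\|u\|^2,\qquad u\in\vS .
\ee
We keep the notation $\bP$ for the closure from $\vS$. The following facts are standard; compare \cite{hn,bl}.

\begin{lemma}\label{lem-closed}
For $h$ small, $\bP$ has compact resolvent and $\bP^*=J\bP J$.
\end{lemma}
\pf In a local frame, $\bP$ is the sum of a term of order zero and of a scalar operator satisfying H\"ormander's bracket condition. Hence $\bP$ and its formal adjoint
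satisfy local subelliptic estimates \cite{ho1}. In particular, a solution $u\in\vH$ of $(\bP^*+2)u=0$ is smooth. Let $\chi_r$ be a smooth cutoff function of $|v|/r$ equal to $1$ near $0$. Testing the equation
against $\chi_r^2u$ and using \eqref{energy} for the formal adjoint gives $\|\chi_ru\|^2\le Cr^{-1}\|u\|^2$. Thus $u=0$, and $\bP+1$ is maximal accretive.
The inclusion $J\bP J\subset\bP^*$ is therefore an equality. The graph norm of $\bP$ controls $\||v|u\|$ by \eqref{energy}, and a local Sobolev norm of positive order by subellipticity.
This gives the compactness. \ef

\subsection{Diagonalization of the principal symbol}

The semiclassical principal symbol of $\bP$ is the operator
\[
p(x,\xi)=\vN+iv\cdot\xi\qquad\mbox{on }L^2(T_xM;\vE_x).
\]
The elements of $F_{k,x}$ are entire functions of $v$. Define
\be\label{ts}
t_k(\xi):F_{k,x}\to\vS_x,\quad t_k(\xi)\psi=\psi(\cdot+2i\xi),\qquad s_k(\xi)=(-1)^kt_k(\xi)^*J .
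\ee
The shifted Hermite functions \eqref{ts} are classical. The last identity in part (a) below is taken from \cite{wa}.

\begin{lemma}\label{lem-fibre}
Let $\lambda_k=k+|\xi|^2$.

\textup{(a)} One has $p\,t_k=\lambda_kt_k$, $s_kp=\lambda_ks_k$, $s_jt_k=\delta_{jk}$ and $s_k\p_{v_l}t_k=0$.

\textup{(b)} If $u\in L^2(T_xM;\vE_x)$ and $s_ku=0$ for every $k$, then $u=0$.

\textup{(c)} If $r\in\vS_x$ and $s_kr=0$, there is a unique $t\in\vS_x$ with $(p-\lambda_k)t=r$ and $s_kt=0$. It depends smoothly on $(x,\xi,r)$.
\end{lemma}
\pf (a) The translation in \eqref{ts} intertwines $a_l$, $a_l^*$ with $a_l+i\xi_l$, $a_l^*+i\xi_l$, and
\[
p=\sum_l(a_l^*+i\xi_l)(a_l+i\xi_l)+N_\vE+|\xi|^2 .
\]
This gives the first identity, and the second follows from $p^*=JpJ$. For $\psi\in F_{k,x}$ one has $Jt_k(\xi)\psi=(-1)^k\psi(\cdot-2i\xi)$.
A shift of the contour of integration then gives $s_jt_k=\delta_{jk}$. The last identity follows, because $\p_{v_l}$ commutes with translations and maps
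$F_{k,x}$ into $F_{k-1,x}\oplus F_{k+1,x}$.

(b) The ranges of the $s_k^*$ span the products of $e^{-|v|^2/4+iv\cdot\xi}$ with all $\vE_x$-valued polynomials. These are dense.

(c) Let $B=p-\lambda_k+t_ks_k$. For every $m\in\bN$, $B:D(\vN^{m+1})\to D(\vN^m)$ is a compact perturbation of $\vN+1$, hence has index zero. By (a),
$s_jB=(j-k+\delta_{jk})s_j$, so that $B$ is injective by (b). Thus $B$ is invertible in all these spaces, with an inverse depending smoothly on $(x,\xi)$. Take $t=B^{-1}r$. \ef

\section{Decoupling of the bands}\label{sect3}

\subsection{The calculus}

We use symbols $t\sim\sum_{j\ge0}h^jt^j$, where the $t^j(x,\xi)\in{\rm Hom}(F_{k,x},\vS_x)$ are smooth and supported in a fixed compact subset of $T^*M$.
They are quantized covariantly, as in \cite{wi}. If $f$ is a section of $F_k$ and $y\in T_xM$ is small, let $f_x(y)\in F_{k,x}$ be the parallel transport of $f(\exp_xy)$
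along the radial geodesic. With a cutoff $\theta$ equal to $1$ near $0$, set
\be\label{Op}
\Op(t)f(x)=(2\pi h)^{-n}\iint e^{-iy\cdot\xi/h}\,t(x,\xi)\,\theta(|y|)f_x(y)\,dy\,d\xi .
\ee
In a chart with orthonormal frames, this is a semiclassical pseudodifferential operator whose symbol takes its values in ${\rm Hom}(\bC^{\mu_k},D(\vN^m))$ for every $m$.
In the same chart, $\bP=\vN+h\sum_lv_le_l+hc_1+h^2c_2$, where $c_1,c_2$ are polynomials in $(v,\p_v)$ with coefficients smooth in $x$.
The usual rules of the calculus \cite[Chapters 4 and 14]{z} therefore apply. The operators \eqref{Op} are uniformly bounded from $L^2(M;F_k)$ to $D(\vN^m)$.
Modulo $O(h^\infty)$, their class is stable under composition with $\bP$ on the left and with pseudodifferential operators in $F_k$ on the right, and principal symbols are multiplied.
If $T,T'$ are two such operators, $T^*JT'$ is a pseudodifferential operator between bundles of finite rank. We say that an identity holds \emph{on} an open set
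$\Omega\subset T^*M$ if the full symbols of its two sides agree there to all orders in $h$.

On a smooth section $f$ independent of $h$, Taylor's formula at $\xi=0$ gives an expansion
\be\label{taylor}
\Op(t)f\sim\sum_{j\ge0}h^jT^{[j]}f,\qquad T^{[0]}=t^0(x,0),\quad T^{[1]}=t^1(x,0)+\f1i\,\p_\xi t^0(x,0)\cdot\na ,
\ee
where the $T^{[j]}$ are differential operators. These expansions are compatible with products and adjoints. They depend only on the symbol near the zero section.

\subsection{The effective operators}

\begin{prop}\label{prop-eff}
Let $\rho>0$ and $\Omega=\{|\xi|<\rho\}$. For every $k\in\bN$ there exist an operator $T_k$ of the form \eqref{Op}, with principal symbol $t_k$ on $\Omega$, and a self-adjoint
pseudodifferential operator $R_k$ in $F_k$, with compactly supported symbol, such that
\be\label{Qk}
Q_k=k+h^2(L_k+R_k)
\ee
satisfies
\be\label{inter}
\bP T_k=T_kQ_k,\qquad T_j^*JT_k=(-1)^k\delta_{jk}\qquad\mbox{on }\Omega .
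\ee
Moreover, $R_k$ is differentiable in $h$ and
\be\label{Rk}
\|R_k\|+\|h\p_hR_k\|\le C,\qquad \|R_kf\|\le Ch^s\|f\|_{H^s}.
\ee
\end{prop}
\pf Identities between operators are understood on a fixed neighborhood $\{|\xi|<\rho+1\}$ of $\overline\Omega$. Symbols are cut off outside it by a function of $|\xi|$, which we omit from the notation.

\emph{First approximation.} Let $T=\Op(t_k)$ and $Q=k+h^2L_k$. Move $x$ in the direction $e_l$, transporting $y$ and the fibre of $F_k$ in parallel. The Jacobi equation and the expression of holonomy in terms of curvature give
\[
\na_lf_x=\p_{y_l}f_x+O(|y|^2)\p_yf_x+O(|y|)f_x .
\]
In normal coordinates and in the radial gauge, one also has
\[
(L_kf)_x=-\Delta_yf_x+O(|y|^2)\p_y^2f_x+O(|y|)\p_yf_x+O(1)f_x .
\]
The symbol $t_k$ commutes with parallel transport. In \eqref{Op}, $h\p_y$ acts as $i\xi$, and each factor $y$ produces a factor $h$ after an integration by parts in $\xi$. Since $pt_k=\lambda_kt_k$, we get
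\be\label{first}
\bP T-TQ=-h\Op(\na V\cdot\p_vt_k)+O(h^2),
\ee
where $O(h^2)$ denotes $h^2$ times an operator of the calculus.

\emph{Induction.} Suppose that $\bP T-TQ=h^m\Op(r)+O(h^{m+1})$ for some $m\ge1$. We add $h^m\Op(t)$ to $T$ and $h^m\Op(q)$ to $Q$. The term of order $h^m$ disappears if
\[
(p-\lambda_k)t=t_kq-r .
\]
By Lemma \ref{lem-fibre}, this is solved by $q=s_kr$ and a unique $t$ with $s_kt=0$. For $m=1$, \eqref{first} and Lemma \ref{lem-fibre}(a) give $q=0$. After a Borel summation, we obtain
\be\label{TQ}
\bP T=TQ,\qquad Q=k+h^2L_k+O(h^2),\qquad \Pi_kT^{[1]}=0 .
\ee
The last equality follows from \eqref{taylor}. Indeed, $\p_\xi t_k(0)=2i\p_v$ changes the level, while the correction of order $h$ is annihilated at $\xi=0$ by $s_k(0)=\Pi_k$.

\emph{Normalization.} The operator $G=(-1)^kT^*JT$ is self-adjoint, with principal symbol $1$. As $T^{[0]}$ is the inclusion of $L^2(M;F_k)$, \eqref{TQ} gives $G^{[0]}=1$ and $G^{[1]}=0$.
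Define $B=G^{-1/2}=1+O(h)$ by the binomial series, and replace $T$ by $TB$ and $Q$ by $B^{-1}QB$. Since the principal symbol of $Q$ is scalar, $[Q,B]=O(h^2)$. Since also $B^{[1]}=0$, the three properties \eqref{TQ} are preserved.
Now $(-1)^kT^*JT=1$, and $Q=(-1)^kT^*J\bP T$ is symmetric. We put $T_k=T$. We obtain $R_k$ by cutting off the symbol of $h^{-2}(Q-k)-L_k$ outside $\Omega$, quantizing it and taking the self-adjoint part.
The first bound in \eqref{Rk} follows from $h\p_h\Op(r)=\Op(\xi\cdot\p_\xi r+h\p_hr)$, the Borel sums being formed with cutoffs $\chi(h/\ep_j)$.

For $j\ne k$, the symmetry of $J\bP$ shows that $G_{jk}=T_j^*JT_k$ satisfies $Q_jG_{jk}=G_{jk}Q_k$. The first non-zero term $g$ of its symbol would satisfy $(j-k)g=0$. Hence $G_{jk}=0$ on $\Omega$, and \eqref{inter} is proved.

\emph{Low frequencies.} Expand $\bP T_k=T_kQ_k$ as in \eqref{taylor}. At the order $h$, we find $(\vN-k)T^{[1]}=-D+D^*$, that is, $T^{[1]}=-(D+D^*)$. At the order $h^2$,
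\be\label{second}
(\vN-k)T^{[2]}-(D-D^*)(D+D^*)+\vR=L_k+R_k^{[0]}
\ee
on sections of $F_k$. Applying $\Pi_k$ and using \eqref{Lk}, we get $R_k^{[0]}=0$. If $\vR=0$, \eqref{second} shows in addition that $T^{[2]}$ has no component at the levels $k\pm1$.
The level $k$ of the equation at the order $h^3$ then gives $R_k^{[1]}=\Pi_kXT^{[2]}=0$.

Let $r^0+hr^1+O(h^2)$ be the symbol of $R_k$. By \eqref{taylor}, we have shown that $r^0=O(|\xi|)$ in general, and that $r^0=O(|\xi|^2)$ and $r^1=O(|\xi|)$ if $\vR=0$.
Taylor's formula in $\xi$ and the $L^2$-boundedness of the calculus give the second bound in \eqref{Rk}. \ef

We write the eigenvalues of $Q_k$ as
\be\label{q}
q_{k,j}=k+h^2\widetilde\eta_{k,j}(h),\qquad j\ge1,
\ee
where $\widetilde\eta_{k,1}\le\widetilde\eta_{k,2}\le\cdots$ are those of $L_k+R_k$.

\begin{cor}\label{cor-q}
The functions $\widetilde\eta_{k,j}$ are locally Lipschitz in $h$ and, uniformly in $j$,
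\be\label{etatilde}
|\widetilde\eta_{k,j}-\eta_{k,j}|\le Ch^s\w{\eta_{k,j}}^{s/2},\qquad |h\p_h\widetilde\eta_{k,j}|\le C .
\ee
\end{cor}
\pf Choose $c$ with $L_k+c\ge1$. By \eqref{Rk}, $R_k^2\le C^2h^{2s}(L_k+c)^s$. As the square root is operator monotone,
\[
\pm R_k\le Ch^s(L_k+c)^{s/2}.
\]
For $h$ small, the functions $\eta\pm Ch^s(\eta+c)^{s/2}$ are increasing on $[1-c,\infty[$. Both assertions now follow from \eqref{Rk} and the min-max principle. \ef

\section{Eigenvalues in the bands}\label{sect4}

In this section $E>0$ is fixed and $E_1=E+2$. Given $\Lambda>E_1$, we apply Proposition \ref{prop-eff} with $\rho^2=\Lambda+2$ and set
\[
\vF=\bigoplus_{0\le k\le E_1}\vF_k,\qquad \vF_k=\Ran{\bf 1}_{]-\infty,\Lambda]}(Q_k).
\]
Then $\dim\vF=O(h^{-n})$. Let $Q$ and $J_0$ be the operators on $\vF$ equal to $Q_k$ and to $(-1)^k$ on $\vF_k$. Let $T:\vF\to\vS$ be equal to $T_k$ on $\vF_k$.
For $\varphi\in C_0^\infty(\bR)$, $\varphi(Q_k)$ is a pseudodifferential operator whose full symbol is supported where $\lambda_k\in{\rm supp}\,\varphi$, and equals $1$ where $\varphi=1$ near $\lambda_k$ \cite[Chapter 14]{z}.
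The elements of $\vF$ are thus microlocalized in a compact subset of $\Omega$, and \eqref{inter} gives
\[
\bP T=TQ+O(h^\infty),\qquad T^*JT=J_0+O(h^\infty).
\]
Set $S=(T^*JT)^{-1}T^*J$. Taking adjoints and using Lemma \ref{lem-closed}, we get
\be\label{ST}
ST=1,\qquad S\bP=QS+O(h^\infty),\qquad \|T\|+\|S\|\le C .
\ee

\subsection{The stability estimate}

\begin{prop}[stability estimate]\label{prop-stab}
If $\Lambda$ is large enough, there is $C$ such that, for $h$ small,
\be\label{stab}
\|u\|\le C\big(\|(\bP-z)u\|+\|Su\|\big),\qquad u\in D(\bP),\quad \Re z\le E_1 .
\ee
\end{prop}
\pf We may assume $u\in\vS$. Put $g=(\bP-z)u$. By \eqref{energy}, $\w{u,\vN u}\le2(E_1+1)\|u\|^2+2\|u\|\|g\|$. Hence there is $K$, depending only on $E_1$, such that
\be\label{high}
\|(1-\Pi_{\le K})u\|\le\f14(\|u\|+\|g\|).
\ee
To estimate the remaining levels, we construct symbols $b$ and $c_k$, depending on the parameter $z$ and involving finitely many levels, such that
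\be\label{e}
e:=\Pi_{\le K}-b\,(p-z)-\sum_{k\le E_1}c_ks_k\qquad\mbox{satisfies}\qquad\|e(x,\xi;z)\|\le\f18 .
\ee
We use the following remark. Finite sums $\phi$ of elements of the $F_{k,x}$ are dense in $\vS_x$. So, if $A$ is a polynomial in $(v,\p_v)$ and $u\in L^2$ is orthogonal to all the $A^*\phi$, then $Au=0$ as a distribution.

Let first $|\xi|^2+|z|^2=1$ and $A=iv\cdot\xi-z$. This function of $v$ vanishes only on a null set. By the remark, the $A^*\phi$ are dense in $L^2$. Approximating a basis of $\Ran\Pi_{\le K}$ by such vectors, we find a finite
matrix $b$ with $\|\Pi_{\le K}-bA\|<\f1{16}$. This inequality is open in $(x,\xi,z)$ and convex in $b$. A finite partition of unity therefore gives a smooth $b$ satisfying it on the compact set $|\xi|^2+|z|^2=1$.
We extend $b$ to be homogeneous of degree $-1$ in $(\xi,z)$. Then $\|b\vN\|\le\f1{16}$ for $|\xi|^2+|z|^2\ge r_0^2$, if $r_0$ is large. In this region \eqref{e} holds with $c_k=0$.

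Let next $|\xi|^2+|z|^2\le9r_0^2$ and $\Re z\le E_1$. Suppose that $u\in L^2(T_xM;\vE_x)$ is orthogonal to all the $(p-z)^*\phi$ and to the ranges of the $s_k^*$, $k\le E_1$.
Then $(p-z)u=0$, so that $(\lambda_k-z)s_ku=0$ for all $k$. For $k>E_1$ one has $\lambda_k\ne z$. Hence all the $s_ku$ vanish, and $u=0$ by Lemma \ref{lem-fibre}(b).
As before, this gives smooth $b$ and $c_k$ satisfying \eqref{e} on this compact set.

We glue the two constructions by a partition of unity. Then \eqref{e} holds for all $\xi$ and $\Re z\le E_1$, and the $c_k$ are supported in $|\xi|\le2r_0$. Uniformly in $z$, the symbol $b$ is of order $-1$ and $zb$ is of order $0$.
The calculus, with the bound $\|\Op(e)\|\le\sup\|e\|+O(h^{1/2})$, gives
\be\label{low}
\|\Pi_{\le K}u\|\le C\|g\|+\sum_{k\le E_1}\|\Op(c_k)T_k^*Ju\|+\Big(\f18+O(h^{1/2})\Big)\|u\|,
\ee
provided that $\Lambda\ge E_1+4r_0^2+1$. For such $\Lambda$, $\Op(c_k){\bf 1}_{]\Lambda,\infty[}(Q_k)=O(h^\infty)$. The sum in \eqref{low} is thus at most $C\|Su\|+O(h^\infty)\|u\|$.
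Adding \eqref{high} and \eqref{low}, we obtain \eqref{stab}. \ef

From now on $\Lambda$ is fixed as in Proposition \ref{prop-stab}. By \eqref{ST}, $TS$ is a bounded projection. Its range and that of its adjoint lie in $\vS$. The operator
\be\label{P0}
\bP_0=TQS+(1-TS)\bP(1-TS),\qquad D(\bP_0)=D(\bP),
\ee
satisfies $\|\bP-\bP_0\|=O(h^\infty)$, and is reduced by the decomposition $\vH=\Ran T\oplus\ker S$. On $\Ran T$ it is similar to the self-adjoint operator $Q$.
On $\ker S$, \eqref{stab} gives $\|u\|\le C\|(\bP_0-z)u\|$ for $\Re z\le E_1$. As $\bP_0$ has compact resolvent, $\bP_0-z$ is invertible on $\ker S$. Therefore
\be\label{R0}
(\bP_0-z)^{-1}=T(Q-z)^{-1}S+H(z),\qquad \Re z\le E_1,\quad z\notin\sigma(Q),
\ee
where $H(z)$ is holomorphic in $\Re z<E_1$ and $\|H(z)\|\le C$.

\subsection{Localization of the eigenvalues}

Put
\[
\delta=\|\bP-\bP_0\|^{1/2}+e^{-1/h}=O(h^\infty).
\]
We call \emph{cluster} a connected component of $\{z\in\bC;\ \dist(z,\sigma(Q))<\delta\}$. A cluster has diameter $O(\delta h^{-n})=O(h^\infty)$. Since $\dim\vF=O(h^{-n})$, we can choose
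$E_\gamma\in[E+1,E+2]$ at distance at least $ch^n$ from $\sigma(Q)$. No cluster meets the line $\Re z=E_\gamma$.

\begin{prop}\label{prop-cluster}
Every eigenvalue of $\bP$ with $\Re z\le E_\gamma$ lies in a cluster. If $\vC$ is a union of clusters contained in $\{\Re z<E_\gamma\}$, the Riesz projection of $\bP$ associated with $\vC$ satisfies, uniformly in $\vC$,
\be\label{Riesz}
\Pi_\vC=T\,{\bf 1}_\vC(Q)\,S+O(h^\infty).
\ee
\end{prop}
\pf Outside the clusters, \eqref{R0} gives $\|(\bP_0-z)^{-1}\|\le C\delta^{-1}$. As $\|\bP-\bP_0\|\le\delta^2$, the operator $\bP-z$ is invertible there, and
$\|(\bP-z)^{-1}-(\bP_0-z)^{-1}\|\le C$. We integrate over $\p\vC$, whose length is $O(\delta h^{-n})$, and use \eqref{R0}. \ef

\noindent{\bf Proof of Theorem \ref{th-bands}.} The two projections in \eqref{Riesz} are at distance less than one, so that they have the same rank. Each cluster in $\{\Re z<E_\gamma\}$ thus contains as many eigenvalues of $\bP$ as of $Q$.
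Let $m_k(\gamma)$ be the number of $j$ with $q_{k,j}<E_\gamma$. The eigenvalues of $P(\gamma)=\gamma\bP$ in $\{\Re z<E_\gamma\gamma\}$ can then be labelled so that
\be\label{zq}
z_{k,j}=\gamma q_{k,j}+O(\gamma^{-\infty}),\qquad 1\le j\le m_k(\gamma).
\ee
Now \eqref{bands} follows from \eqref{q} and \eqref{etatilde}. If $k+h^2\eta_{k,j}\le E$, then $q_{k,j}\le E+Ch^2<E_\gamma$, which proves the last assertion. \ef

\noindent{\bf Proof of Corollary \ref{cor-weyl}.} Let $n_k(\eta)$ be the number of eigenvalues of $L_k$ which are at most $\eta$. By Theorem \ref{th-bands}, the number to be computed lies between the two sums
$\sum_{k\le E_1}n_k(\gamma^2(E-k)\pm C)$. The result follows from the sharp Weyl law for self-adjoint operators of Laplace type \cite{ho2,iv},
\[
n_k(\eta)=(2\pi)^{-n}\omega_n{\rm Vol}(M)\,\mu_k\,\eta_+^{n/2}+O(\w\eta^{(n-1)/2}).
\]
\ef

\section{Real and non-real eigenvalues}\label{sect5}

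\subsection{Proof of Theorem \ref{th-real}}

Part (a) follows from \eqref{zq}, since the $q_{k,j}$ are real. We say that a cluster is \emph{even} (resp.\ \emph{odd}) if all the $q_{k,j}$ which it contains have $k$ even (resp.\ odd).

\begin{lemma}\label{lem-definite}
Let $\vC\subset\{\Re z<E_\gamma\}$ be a union of even clusters, or a union of odd clusters. Then, for $h$ small, the restriction of $\bP$ to $\Ran\Pi_\vC$ is self-adjoint for a scalar product which is equivalent to that of $\vH$, uniformly in $h$ and $\vC$.
\end{lemma}
\pf Let $u\in\Ran\Pi_\vC$ and $f={\bf 1}_\vC(Q)Su$. By \eqref{Riesz}, $u=Tf+O(h^\infty)\|u\|$, so that $C^{-1}\|u\|\le\|f\|\le C\|u\|$. Moreover,
\[
\w{u,Ju}=\w{f,J_0f}+O(h^\infty)\|u\|^2=\pm\|f\|^2+O(h^\infty)\|u\|^2,
\]
with the sign $+$ in the even case and $-$ in the odd case. As $J\bP$ is symmetric, $\pm\w{\cdot,J\cdot}$ is the required scalar product. \ef

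\emph{Proof of} (b). We may assume $E\ge2$. For $1\le k\le E_1$ and $h$ small, \eqref{etatilde} gives
\[
q_{k,j}\ge q_{1,1}\ge1+h^2\eta_{1,1}-C'h^{2+s}.
\]
A cluster which meets $\{\Re z\le1+h^2\eta_{1,1}-2C'h^{2+s}\}$ therefore contains only numbers $q_{0,j}$. It is even, and Lemma \ref{lem-definite} applies.

\emph{Proof of} (c). Let $\vG_E$ be the set of the $\gamma\ge\gamma_0$ for which some cluster meeting $\{\Re z\le E_1\}$ is neither even nor odd. If $\gamma\notin\vG_E$, we apply Lemma \ref{lem-definite} to the union of the even clusters
in $\{\Re z<E_\gamma\}$ and to the union of the odd ones. In each of the two spectral subspaces, we choose an eigenbasis which is orthonormal for the scalar product of the lemma.
The two Riesz projections are uniformly bounded by \eqref{Riesz}. This proves the assertions on the eigenvalues and the eigenfunctions.

It remains to estimate the measure of $\vG_E$. Fix $m\in\bN$ and let $\Gamma$ be large. If $\gamma\in\vG_E\cap[\Gamma,2\Gamma]$, there are two distinct levels $k,k'\le E_1$ and indices $j,j'\le C\Gamma^n$ such that the function
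\[
d(\gamma)=\gamma^2(q_{k,j}-q_{k',j'})=(k-k')\gamma^2+\widetilde\eta_{k,j}(\gamma^{-1})-\widetilde\eta_{k',j'}(\gamma^{-1})
\]
satisfies $|d(\gamma)|\le\Gamma^{-m}$. By \eqref{etatilde}, $d'(\gamma)=2(k-k')\gamma+O(\gamma^{-1})$ almost everywhere. This inequality thus holds only on an interval of length at most $2\Gamma^{-m-1}$.
Summing over the $O(\Gamma^{2n})$ choices of indices, we get
\[
|\vG_E\cap[\Gamma,2\Gamma]|\le C\Gamma^{2n-m-1}.
\]
Since $m$ is arbitrary, a dyadic summation ends the proof. \ef

\subsection{Proof of Theorem \ref{th-nonreal}}

We choose the friction so that two eigenvalues of opposite signs for $J$ collide, and we couple them by a very small perturbation of $V$. This mechanism is classical for $\mathcal{PT}$-symmetric operators; see for instance \cite{cgs}.

For $\Gamma>0$, let $\vO_\Gamma$ be the set of smooth even potentials for which there exist $\gamma>\Gamma$ and a non-real eigenvalue $z$ of $P(\gamma)$ with $|z-\gamma-\gamma^{-1}\eta_{1,1}|<\gamma^{-2}$.
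By \eqref{energy}, $\p_v$ is relatively bounded with respect to $P(\gamma)$. The eigenvalues thus depend continuously on $V$, and $\vO_\Gamma$ is open. By Baire's theorem, it suffices to show that it is dense. Fix a smooth even $V$.

\emph{The collision.} The bundles $F_k$ are spanned by the Hermite functions $\psi_k$, with $\psi_0=(2\pi)^{-1/4}e^{-v^2/4}$ and $\psi_1=v\psi_0$, and
\[
L_k=-\p_x^2+\f14(V')^2-\Big(k+\f12\Big)V'' .
\]
The involution $(x,v)\mapsto(-x,-v)$ commutes with $\bP$ and $J$. Since \eqref{Op} is invariant under isometries, it is compatible with all the constructions of Sections \ref{sect3} and \ref{sect4}, which we use with $E=2$.
We restrict them to the functions which are odd under this involution. At the level $0$ these are given by odd functions of $x$, and at the level $1$ by even ones.

The lowest eigenvalue of $L_1$ is simple, with a positive even normalized eigenfunction $\phi$. By \eqref{Rk}, $q_{1,1}$ is simple, with a normalized eigenfunction $f_1=\phi+o(1)$, which is even.
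On odd functions, $L_0+R_0$ is a uniformly bounded perturbation of $-\p_x^2$. For $j$ large, its $j$-th eigenvalue $\nu_j(h)=j^2+O(1)$ is therefore simple, with a normalized eigenfunction $f_0=\pi^{-1/2}\sin jx+O(j^{-1})$ in $L^2$.
By the intermediate value theorem, there is $\gamma=j+O(j^{-1})$ such that
\[
h^2\nu_j(h)=q_{1,1}=:\lambda .
\]
We use this value of $\gamma$, and let $j\to\infty$. The other eigenvalues of $Q$ in the odd subspace are at distance at least $2ch^2$ from $\lambda$, for some $c>0$.
Put $\Pi=T{\bf 1}_{\{\lambda\}}(Q)S$. Its range is spanned by
\be\label{u01}
\begin{aligned}
u_0&=T_0f_0=\f1{2i\sqrt\pi}\Big(e^{ijx}\psi_0(v+2i)-e^{-ijx}\psi_0(v-2i)\Big)+o(1),\\
u_1&=T_1f_1=\phi(x)\psi_1(v)+o(1),
\end{aligned}
\ee
where the remainders tend to zero in $D(N)$.

\emph{The coupling.} Let $Y=-\sin(jx)\,\p_v$. In the basis $(u_0,u_1)$, the matrix of $\Pi Y\Pi$ has the entries
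\[
M_{ab}=(-1)^a\w{u_a,JYu_b}+O(h^\infty),\qquad a,b\in\{0,1\}.
\]
One has $M_{11}=o(1)$, because $\w{\psi_1,\p_v\psi_1}=0$. One also has $M_{00}=o(1)$, because the leading term of the integrand contains only the frequencies $\pm j$ and $\pm3j$. A Gaussian integration gives
\[
\w{\psi_1,\p_v\psi_0(\cdot+2i\xi)}=-\f12(1+\xi^2)e^{\xi^2/2}.
\]
Using this with $\xi=\pm1$ in \eqref{u01}, we find
\[
M_{10}=\sqrt{\f e\pi}\int_0^{2\pi}\phi(x)\sin^2(jx)\,dx+o(1)=\beta+o(1),\qquad \beta=\f12\sqrt{\f e\pi}\int_0^{2\pi}\phi\,dx>0 .
\]
As $JY$ is symmetric, $M_{01}=-\beta+o(1)$. The non-zero eigenvalues of $\Pi Y\Pi$ are thus $\pm i\beta+o(1)$. By \eqref{ST}, its resolvent is uniformly bounded at any fixed distance from $\{0,\pm i\beta\}$.

\emph{The perturbation.} Let $m\ge5$, $\ep=h^m$ and $\bP_\ep=\bP+\ep Y$. This is the operator $\bP$ for the even potential
\[
V_\ep=V-\ep\gamma j^{-1}\cos jx,\qquad \|V_\ep-V\|_{C^{m-1}}=O(h).
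\]
On the circle $|z-\lambda|=ch^2$, \eqref{R0} and \eqref{energy} show that $(\bP_0-z)^{-1}$ and $Y(\bP_0-z)^{-1}$ are $O(h^{-2})$. Hence, on this circle,
\[
(\bP_\ep-z)^{-1}=(\bP_0-z)^{-1}-\ep(\bP_0-z)^{-1}Y(\bP_0-z)^{-1}+O(\ep^2h^{-6}).
\]
Let $\Pi_\ep$ be the Riesz projection of $\bP_\ep$ for the enclosed disc. In this disc, $(\bP_0-z)^{-1}-(\lambda-z)^{-1}\Pi$ is holomorphic. Multiplying by $z-\lambda$ and integrating, we obtain
\[
\ep^{-1}(\bP_\ep-\lambda)\Pi_\ep=\Pi Y\Pi+O(\ep h^{-2}).
\]
Consequently $\bP_\ep$ has the eigenvalues $\lambda\pm i\ep\beta+o(\ep)$, which are not real. The corresponding eigenvalues of $\gamma\bP_\ep$ are
$\gamma+\gamma^{-1}\eta_{1,1}+O(\gamma^{-3})$ by \eqref{etatilde}, and $\eta_{1,1}$ changes by $O(h^{m-2})$ when $V$ is replaced by $V_\ep$.
Thus $V_\ep\in\vO_\Gamma$ for $j$ large. Since $m$ is arbitrary, $V$ belongs to the closure of $\vO_\Gamma$. \ef

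\begin{thebibliography}{99}

\bibitem{b1} J.-M. Bismut, \emph{The hypoelliptic Laplacian on the cotangent bundle}, J. Amer. Math. Soc. \textbf{18} (2005), 379--476.

\bibitem{bl} J.-M. Bismut and G. Lebeau, \emph{The hypoelliptic Laplacian and Ray--Singer metrics}, Ann. of Math. Stud. 167, Princeton University Press, 2008.

\bibitem{cgs} E. Caliceti, S. Graffi and J. Sj\"ostrand, \emph{Spectra of $\mathcal{PT}$-symmetric operators and perturbation theory}, J. Phys. A \textbf{38} (2005), 185--193.

\bibitem{glr} I. Gohberg, P. Lancaster and L. Rodman, \emph{Indefinite linear algebra and applications}, Birkh\"auser, 2005.

\bibitem{hn} B. Helffer and F. Nier, \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{hhs} F. H\'erau, M. Hitrik and J. Sj\"ostrand, \emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu \textbf{10} (2011), 567--634.

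\bibitem{ho1} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{ho2} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{iv} V. Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, 1998.

\bibitem{kww} M. Kolb, T. Weich and L. L. Wolf, \emph{Spectral asymptotics for kinetic Brownian motion on surfaces of constant curvature}, Ann. Henri Poincar\'e \textbf{23} (2022), 1283--1296.

\bibitem{lf} R. G. Littlejohn and W. G. Flynn, \emph{Geometric phases in the asymptotic theory of coupled wave equations}, Phys. Rev. A \textbf{44} (1991), 5239--5256.

\bibitem{ns} G. Nenciu and V. Sordoni, \emph{Semiclassical limit for multistate Klein--Gordon systems: almost invariant subspaces, and scattering theory}, J. Math. Phys. \textbf{45} (2004), 3676--3696.

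\bibitem{nsw} F. Nier, X. Sang and F. White, \emph{A Grushin problem for Bismut's hypoelliptic Laplacian}, preprint, 2024.

\bibitem{pst} G. Panati, H. Spohn and S. Teufel, \emph{Space-adiabatic perturbation theory}, Adv. Theor. Math. Phys. \textbf{7} (2003), 145--204.

\bibitem{rt} Q. Ren and Z. Tao, \emph{Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds}, preprint, 2022.

\bibitem{sa} J. H. Sampson, \emph{On a theorem of Chern}, Trans. Amer. Math. Soc. \textbf{177} (1973), 141--153.

\bibitem{ti} U. M. Titulaer, \emph{A systematic solution procedure for the Fokker--Planck equation of a Brownian particle in the high-friction case}, Physica A \textbf{91} (1978), 321--344.

\bibitem{wa} X. P. Wang, \emph{Eigenvalues and resonances of the Kramers--Fokker--Planck operator in the large-friction limit}, arXiv preprint, November 2026.

\bibitem{wi} H. Widom, \emph{A complete symbolic calculus for pseudodifferential operators}, Bull. Sci. Math. \textbf{104} (1980), 19--63.

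\bibitem{z} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
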